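\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title{Commutator lifting inequalities and averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Popescu's multivariable commutator lifting
inequality, with the best constant $\sqrt2$. It consists of a completion
lemma for two contractions, followed by a Banach limit, and it uses no
dilation theory. The estimate is obtained for the whole row of commutators.

The noncommutative commutant lifting theorem and its relaxed version are
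the case in which the commutators vanish.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{FFK}, Foia\c s, Frazho, and Kaashoek answered a question of
Sz.-Nagy by showing what remains of the commutant lifting theorem
\cite{SzF} when the intertwining relation holds only approximately.
Popescu \cite{Po} carried their inequality over to row contractions. The
purpose of this note is to give a simpler proof of his theorem.

To state it, consider row contractions $T=[T_1,\ldots,T_n]$ on $\cH$ and
$Y=[Y_1,\ldots,Y_n]$ on $\cY$, with isometric liftings
$V=[V_1,\ldots,V_n]$ on $\cK\supseteq\cH$ and $W=[W_1,\ldots,W_n]$ on
$\cX\supseteq\cY$, respectively. In Section \ref{inequalities} we prove
the following.

{\it Every contraction $A\in B(\cY,\cH)$ admits a contraction
$B\in B(\cX,\cK)$ with $B^*|\cH=A^*$ and
$$
\|[V_1B-BW_1,\ldots,V_nB-BW_n]\|\le
\sqrt2\,\|[T_1A-AY_1,\ldots,T_nA-AY_n]\|^{1/2}.
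$$
The constant cannot be lowered, even if only one entry of the row on the
left is to be estimated.}

As in \cite{Po}, this is deduced from a more general inequality
(Theorem \ref{main}), which contains the main result
\cite[Theorem 1.1]{Po}. There the bound is stated for each entry
separately; we obtain it for the row.

The proofs in \cite{FFK} and \cite{Po} are constructive. The latter, which
is the only proof in several variables known to us, reduces the problem to
the minimal isometric dilation and works in its Fock space model. It
defines $B$ by a series over the free semigroup, built from the entries of
a block contraction between defect spaces. The series is shown to be
contractive, and the commutators are then computed coefficient by
coefficient. None of these steps is needed here. We let the new lifting
differ from the old one: given any contractive lifting $B_0$ of $A$, a
single factorization produces another, $B_1$, for which $V_iB_0-B_1W_i$
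obeys the desired bound. We repeat this and take a Banach limit, which does
not distinguish the sequence $(B_m)$ from $(B_{m+1})$. The price is that we
get no closed formula for $B$.

Let us indicate what is borrowed. The defect operator
$(2\|M\|I-M^*M)^{1/2}$ of the error $M$, and the estimate in which it
appears in Lemma \ref{step}, come from Popescu's proof. The factorization
is that of Douglas \cite{D}, and for $M=0$ the lemma is Parrott's
completion theorem \cite{Pa}. One-step arguments for exact commutant
lifting go back to \cite{DMP} and \cite{Pa}, where successive steps fill
in successive pieces of the dilation space. Fixed point methods for exact
lifting were used by Treil and Volberg \cite{TV}; see also \cite{AADM}.
Averaging an orbit is the idea behind the Markov--Kakutani theorem
\cite{K}, and Banach limits were used to produce invariant forms by
Sz.-Nagy \cite{Sz}. Our contribution is the observation that the
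factorization can be applied to an arbitrary lifting, and that averaging
then replaces the rest of the construction with no loss in the constant.

In Section \ref{exact} we recover the exact lifting theorem on which the
interpolation results of \cite{Po} are based.

\section{Lifting inequalities for commutators}\label{inequalities}

Throughout, $n\in\{1,2,\ldots\}$ or $n=\infty$. Subspaces are closed, and
$P_\cH$ is the orthogonal projection onto $\cH$. A family of operators
$C_i\in B(\cX_i,\cH)$ is identified with the row operator
$[C_1,\ldots,C_n]$ from $\bigoplus_i\cX_i$ to $\cH$. A \emph{row
contraction} on $\cH$ is a row $T=[T_1,\ldots,T_n]$, $T_i\in B(\cH)$, of
norm at most one. An \emph{isometric lifting} of $T$ is a row
$V=[V_1,\ldots,V_n]$ of operators on a Hilbert space $\cK\supseteq\cH$
such that
$$
V_i^*V_j=\delta_{ij}I\quad\text{and}\quad P_\cH V_i=T_iP_\cH
\qquad\text{for all } i,j.
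$$

Besides elementary Hilbert space theory, we use only the existence of a
\emph{Banach limit} \cite[Theorem III.7.1]{C}. This is a linear functional
$\LIM$ on the space of bounded complex sequences such that
$$
\bigl|\LIM_m a_m\bigr|\le\sup_m|a_m|,\qquad \LIM_m 1=1,\qquad
\LIM_m a_{m+1}=\LIM_m a_m .
$$

We begin with the completion lemma.

\begin{lemma}\label{step}
Let $\cG\subseteq\cX$ and $\cH\subseteq\cK$ be Hilbert spaces, let
$A\in B(\cX,\cH)$ and $F\in B(\cG,\cK)$ be contractions, and put
$\delta:=\|P_\cH F-A|\cG\|$. Then some contraction $B\in B(\cX,\cK)$
satisfies
$$
P_\cH B=A\quad\text{and}\quad \|F-B|\cG\|\le\sqrt{2\delta}.
$$
\end{lemma}

\begin{proof}
Write $Fg=Ag+Mg+Lg$ for $g\in\cG$, where $M:=P_\cH F-A|\cG$ takes values
in $\cH$ and $L:=(I-P_\cH)F$ takes values in $\cK\ominus\cH$. Since
$\|M\|=\delta\le2$, we may define
$$
D:=(I_\cX-A^*A)^{1/2}\quad\text{and}\quad
N:=(2\delta I_\cG-M^*M)^{1/2}.
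$$
For $g\in\cG$, the inequalities $\|Fg\|\le\|g\|$ and
$|\langle Ag,Mg\rangle|\le\delta\|g\|^2$ give
\begin{equation*}
\begin{split}
\|Lg\|^2&\le\|g\|^2-\|Ag+Mg\|^2\\
&\le\|g\|^2-\|Ag\|^2+2\delta\|g\|^2-\|Mg\|^2=\|Dg\|^2+\|Ng\|^2.
\end{split}
\end{equation*}
Hence $Dg\oplus Ng\mapsto Lg$ is a well-defined contractive linear map.
Extend it by continuity, and by zero on the orthogonal complement of its
domain, to a contraction $\Omega:\cX\oplus\cG\to\cK\ominus\cH$, and set
$$
Bx:=Ax+\Omega(Dx\oplus0),\qquad x\in\cX.
$$
Then $P_\cH B=A$ and $\|Bx\|^2\le\|Ax\|^2+\|Dx\|^2=\|x\|^2$. For
$g\in\cG$ we have $Fg-Bg=Mg+\Omega(0\oplus Ng)$, an orthogonal sum, so
$$
\|Fg-Bg\|^2\le\|Mg\|^2+\|Ng\|^2=2\delta\|g\|^2.
$$
This proves the lemma.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Suppose that $V$ on $\cK$ is an isometric lifting of a row contraction $T$
on $\cH$, that $\cX_1,\ldots,\cX_n$ are pairwise orthogonal subspaces of a
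Hilbert space $\cX$, and that $R_i\in B(\cX_i,\cX)$ and $A\in B(\cX,\cH)$
are contractions. Put
$$
\delta:=\|[T_1AR_1-A|\cX_1,\ldots,T_nAR_n-A|\cX_n]\|.
$$
Then some contraction $B\in B(\cX,\cK)$ satisfies $P_\cH B=A$ and
\begin{equation}\label{row}
\|[V_1BR_1-B|\cX_1,\ldots,V_nBR_n-B|\cX_n]\|\le\sqrt{2\delta}.
\end{equation}
In particular, $\|V_iBR_i-B|\cX_i\|\le\sqrt{2\delta}$ for each $i$. For
every $n$, the constant $\sqrt2$ is optimal in both inequalities.
\end{theorem}

\begin{proof}
Let $\cG:=\bigoplus_i\cX_i\subseteq\cX$. For $B\in B(\cX,\cK)$, consider
the row
$$
\Phi(B):=[V_1BR_1,\ldots,V_nBR_n]:\cG\to\cK .
$$
It is the product of $V$ and the diagonal operator $\bigoplus_i BR_i$, so
$\|\Phi(B)\|\le\|B\|$. If $P_\cH B=A$, then $P_\cH V_iBR_i=T_iAR_i$ for
each $i$, and therefore $\|P_\cH\Phi(B)-A|\cG\|=\delta$. Starting from
$B_0:=A$ and applying Lemma \ref{step} to $F=\Phi(B_m)$ for
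$m=0,1,\ldots$, we thus obtain contractions $B_m\in B(\cX,\cK)$ with
\begin{equation}\label{orbit}
P_\cH B_m=A\quad\text{and}\quad
\|\Phi(B_m)-B_{m+1}|\cG\|\le\sqrt{2\delta}.
\end{equation}
Define $B\in B(\cX,\cK)$ by the bounded sesquilinear form
$$
\langle Bx,k\rangle:=\LIM_m\,\langle B_mx,k\rangle,
\qquad x\in\cX,\ k\in\cK.
$$
Then $\|B\|\le1$, and taking $k\in\cH$ shows that $P_\cH B=A$. If
$g=\sum_i x_i$ is a finite sum with $x_i\in\cX_i$, and $k\in\cK$, then
$$
\langle\Phi(B)g,k\rangle=\sum_i\langle BR_ix_i,V_i^*k\rangle
=\LIM_m\,\langle\Phi(B_m)g,k\rangle .
$$
By shift invariance,
$\langle Bg,k\rangle=\LIM_m\langle B_{m+1}g,k\rangle$. Subtracting and
using \eqref{orbit}, we get
$$
|\langle\Phi(B)g-Bg,k\rangle|
=\bigl|\LIM_m\,\langle\Phi(B_m)g-B_{m+1}g,k\rangle\bigr|
\le\sqrt{2\delta}\,\|g\|\,\|k\|.
$$
Such vectors $g$ are dense in $\cG$, and \eqref{row} follows.

To see that the constant is optimal, fix $t\in[-1,1]$ and a unit vector
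$e\in\cK:=\ell^2$. Let $\cH:=\CC e$ and $T:=[t,0,\ldots,0]$. Choose
isometries $S_1,\ldots,S_n$ on $\cK$ whose ranges are orthogonal to each
other and to $e$. Let $V_i$ agree with $S_i$, except that
$V_1e:=te+\sqrt{1-t^2}\,S_1e$; that is, $V_1=S_1$ on $\cK\ominus\cH$ and
$V_i=S_i$ for $i\ge2$. Then $V$ is an isometric lifting of $T$. Take
$\cX=\cX_1=\cH$, $\cX_i=\{0\}$ for $i\ge2$, and $A=R_1=I_\cH$, so that
$\delta=1-t$. Any contraction $B$ with $P_\cH B=A$ satisfies $Be=e$, whence
\begin{equation}\label{sharp}
\|V_1BR_1e-Be\|^2=\|V_1e-e\|^2=2-2t=2\delta.
\end{equation}
Thus the bound is attained for every $\delta\in[0,2]$.
\end{proof}

The inequality stated in the introduction is a special case, by the
substitution used in \cite[Theorem 1.2]{Po}.

\begin{theorem}\label{comm}
Suppose that $V$ on $\cK$ and $W$ on $\cX$ are isometric liftings of row
contractions $T$ on $\cH$ and $Y$ on $\cY$, respectively. Given a
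contraction $A\in B(\cY,\cH)$, put
$$
\delta:=\|[T_1A-AY_1,\ldots,T_nA-AY_n]\|.
$$
Then some contraction $B\in B(\cX,\cK)$ satisfies $B^*|\cH=A^*$ and
$$
\|[V_1B-BW_1,\ldots,V_nB-BW_n]\|\le\sqrt{2\delta}.
$$
In particular, $\|V_iB-BW_i\|\le\sqrt{2\delta}$ for each $i$. For every
$n$, the constant $\sqrt2$ is optimal in both inequalities.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to the contraction $AP_\cY\in B(\cX,\cH)$, with
$\cX_i:=W_i\cX$ and $R_i:=W_i^*|\cX_i$. Each $W_i:\cX\to\cX_i$ is unitary,
so multiplying the $i$th entry of a row on the right by $W_i$, for all
$i$, preserves its norm. The two rows in Theorem \ref{main} then have
entries
$$
T_iAP_\cY-AP_\cY W_i=(T_iA-AY_i)P_\cY
\quad\text{and}\quad V_iB-BW_i .
$$
The first row has norm $\delta$, so the second has norm at most
$\sqrt{2\delta}$. The adjoint of the relation $P_\cH B=AP_\cY$ is
$B^*|\cH=A^*$.

For optimality, take $T$ and $V$ from the preceding example, let $Y$ and
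$W$ be the same rows with $t$ replaced by $1$, and let $A=I_{\CC e}$. Then
$\delta=1-t$ and $W_1e=e$. Every admissible $B$ fixes $e$, so
$\|(V_1B-BW_1)e\|^2=2\delta$, as in \eqref{sharp}.
\end{proof}

We add two remarks. First, the proof of \eqref{row} used only that
$\|V\|\le1$ and $P_\cH V_i=T_iP_\cH$, so it applies to every row
contractive lifting of $T$. Second, ordinary averages can be used in place
of the Banach limit. If $C_m:=(B_0+\cdots+B_{m-1})/m$, then $C_m$ is a
contraction, $P_\cH C_m=A$, and
$$
\Phi(C_m)-C_m|\cG
=\frac1m\sum_{j=0}^{m-1}\bigl(\Phi(B_j)-B_{j+1}|\cG\bigr)
+\frac1m(B_m-B_0)|\cG .
$$
By \eqref{orbit}, this has norm at most $\sqrt{2\delta}+2/m$. Since $\Phi$
is continuous on bounded sets for the weak operator topology, any cluster
point of $(C_m)$ in that topology satisfies \eqref{row}.

\section{Exact lifting theorems in several variables}\label{exact}

By scaling, Theorems \ref{main} and \ref{comm} extend to an arbitrary
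bounded operator $A$: one can take $\|B\|=\|A\|$, and the bound becomes
$\sqrt{2\|A\|\delta}$. For $\delta=0$, Theorem \ref{comm} is then the
noncommutative commutant lifting theorem of \cite{Po1} and \cite{Po2}.
In the same way, Theorem \ref{main} gives \cite[Theorem 2.2]{Po}, whose
case $n=1$ is the relaxed commutant lifting theorem of \cite{FFK1}.

\begin{theorem}\label{relaxed}
Suppose that $V$ on $\cK$ is an isometric lifting of a row contraction $T$
on $\cH$. For each $i$, let $C_i,Q_i\in B(\cE_i,\cX)$ satisfy
$C_i^*C_i\le Q_i^*Q_i$, and assume that the ranges of the $Q_i$ are
pairwise orthogonal. If $A\in B(\cX,\cH)$ and $T_iAC_i=AQ_i$ for all $i$,
then some $B\in B(\cX,\cK)$ satisfies
$$
P_\cH B=A,\qquad \|B\|=\|A\|,\qquad V_iBC_i=BQ_i\quad\text{for all } i.
$$
\end{theorem}

\begin{proof}
We may assume that $\|A\|=1$. Let $\cX_i$ be the closure of $Q_i\cE_i$.
The map $Q_iu\mapsto C_iu$ extends to a contraction $R_i:\cX_i\to\cX$,
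and the hypothesis on $A$ says that $T_iAR_i=A|\cX_i$. Theorem \ref{main},
with $\delta=0$, provides a contraction $B$ such that $P_\cH B=A$ and
$V_iBR_i=B|\cX_i$. Multiplying on the right by $Q_i$ gives
$V_iBC_i=BQ_i$, and $1\ge\|B\|\ge\|P_\cH B\|=1$.
\end{proof}

The Sarason, Schur--Carath\'eodory, and Nevanlinna--Pick type results on
Fock spaces in \cite[Section 3]{Po} are derived there from this theorem.

\end{document}
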